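\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\title{Avoiding thick Cantor sets without the gap lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallagher, Lai and Weber used the Newhouse gap lemma to find a dense $G_\delta$ set of full Lebesgue measure that contains no Cantor set of positive Newhouse thickness. We give a short proof from the definition of thickness alone. For every large odd $N$, such a Cantor set contains a number with a base $N$ expansion that omits the middle digit after the radix point, and the digits can be chosen greedily, one at a time. With a varying base, the same argument gives a dense $G_\delta$ set of full measure in $\R^d$ with no uniformly perfect subset. It also reproves that no Cantor set in $\R^d$ is topologically universal.
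\end{abstract}

\maketitle

\section{Introduction}

Which patterns occur in every large set? The answer depends on the meaning of ``large'', and we consider three meanings, in the terminology of \cite{GLW}. Throughout, $m$ is Lebesgue measure, $|I|$ is the length of an interval $I$, and a {\bf Cantor set} is a non-empty compact set that is perfect and totally disconnected.

\begin{definition}
An {\bf affine copy} of $E\subset\R^d$ is a set $t+T(E)$, with $t\in\R^d$ and $T$ linear and invertible. We call $E$
\begin{enumerate}
\item {\bf measure-universal} if every measurable set of positive measure contains an affine copy of $E$;
\item {\bf topologically universal} if every dense $G_\delta$ set contains one;
\item {\bf generically universal} if every dense $G_\delta$ set with null complement contains one.
\end{enumerate}
\end{definition}

Finite sets are measure-universal by the Lebesgue density theorem, and Erd\H{o}s conjectured in 1974 that no other sets are. Eigen and Falconer confirmed this for slowly decreasing sequences, and Bourgain for sums of three infinite sets; see the survey \cite{JLM}. A proof for geometric progressions was announced by OpenAI in 2026; see the exposition \cite{IY}. To our knowledge the conjecture remains open even for Cantor sets.

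\medskip

Gallagher, Lai and Weber \cite{GLW} settled the case of Cantor sets of positive Newhouse thickness. Kolountzakis \cite{Kol} and Shmerkin and Yavicoli \cite{SY} later treated much thinner Cantor sets, with an avoiding set that depends on the pattern. The theorem of \cite{GLW} has the further strength that one set avoids the whole class.

\subsection{Main Results.}
Our purpose is to give a simpler proof of that theorem, which is the main theorem of \cite{GLW}. Thickness is defined in Section \ref{sec:thickness}.

\begin{theorem}[{\cite[Theorem 1.5]{GLW}}]\label{thm:main}
There is a dense $G_\delta$ set $G\subset\R$ with $m(\R\setminus G)=0$ that contains no affine copy of any Cantor set of positive Newhouse thickness. In particular, no such Cantor set is generically universal.
\end{theorem}

The proof rests on one observation. Suppose that a thick Cantor set meets an interval, and cut the interval into a large odd number of equal pieces. Then the Cantor set meets a piece other than the middle one, since otherwise it would have a short bridge between two long gaps. Repeating this step leads to a point of the Cantor set that never falls in a middle piece, and such points form a closed null set.

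\medskip

The same step works for cubes. Let $B(x,r)$ denote the closed Euclidean ball. For a non-empty compact set $E\subset\R^d$, put
$$
\omega_E(r)=\inf_{x\in E}\diam\big(E\cap B(x,r)\big).
$$
We say that $E$ is {\bf uniformly perfect} if there is $c>0$ with $\omega_E(r)\ge cr$ for all $0<r\le1$. This is equivalent to the usual definition by annuli. We obtain short proofs of two more known results.

\begin{theorem}[see {\cite[Section 3]{SSS}}]\label{thm:up}
There is a dense $G_\delta$ set $G\subset\R^d$ with $m(\R^d\setminus G)=0$ that contains no uniformly perfect set.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{GLW}}]\label{thm:top}
No Cantor set in $\R^d$ is topologically universal.
\end{theorem}

\subsection{Some discussion of earlier proofs.}
We know of two earlier routes to Theorem \ref{thm:main}. Each, like ours, exhibits a null $F_\sigma$ set that meets every thick Cantor set.

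\medskip

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Proof & Null set & Source of the common point\\
\hline
\cite{GLW}, \cite{JLM} & dilated and translated thick Cantor sets & Newhouse gap lemma\\
\hline
\cite{SSS} & badly approximable numbers & absolute games \cite{McM}, \cite{BFKRW}\\
\hline
This paper & numbers with no middle digit & nested intervals\\
\hline
\end{tabular}
\end{center}

\medskip

The proof in \cite{GLW}, and its variant in \cite{JLM}, computes the thickness of an auxiliary Cantor set. It then selects a dilate and a translate of that set to match the given affine copy, checks that neither set lies in a gap of the other, and applies the gap lemma \cite{New,PT}. The gap lemma needs a proof of its own, which follows a sequence of linked pairs of gaps and decides at each step in which set to advance.

The idea of deleting the middle digit is taken from \cite{GLW}. What we change is the proof that the two sets meet, where all the steps just listed disappear. We follow a single interval and remember only that it meets the given Cantor set.

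\medskip

The second route is recorded by Stankewitz, Sugawa and Sumi \cite{SSS}, who credit it to their referee. McMullen \cite{McM} proved that the badly approximable numbers, and their analogues in $\R^d$, are winning for his absolute version of Schmidt's game \cite{Sch}. By work of Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW}, such sets meet every uniformly perfect set. This gives Theorem \ref{thm:up}, and also Theorem \ref{thm:main}, because thick Cantor sets are uniformly perfect. Games were used to find numbers with restricted digits in fractals in \cite{BBFKW}.

Deleting one small interval at each scale is the basic move of the absolute game. In our proof the deleted intervals are fixed in advance by a grid, so there is no strategy to construct and none to transfer to the fractal. The authors of \cite{SSS} ask for a more elementary construction of a compact set of positive measure with no uniformly perfect subset. Any compact subset of positive measure of the set built in our proof of Theorem \ref{thm:up} is such an example.

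\medskip

The containment lemma of Jung and Lai \cite{JL} also replaces the gap lemma by a level-by-level nesting argument, and it is the closest precedent for our proof of Theorem \ref{thm:top}. There the second Cantor set is adapted to the first and need not be null. We do not settle the conjecture in \cite{GLW} that no Cantor set is generically universal.

\medskip

Sections \ref{sec:thickness} and \ref{sec:line} contain the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:up} and \ref{thm:top} are proved in Sections \ref{sec:space} and \ref{sec:top}. None of the proofs uses a result from the works cited above.

\section{Preliminaries on thickness}\label{sec:thickness}

We use the same definition as \cite{GLW} and \cite{PT}.

\begin{definition}
Let $J\subset\R$ be a Cantor set. Its {\bf gaps} are the components of $\R\setminus J$, including the two of infinite length. Let $u$ be an endpoint of a bounded gap $U$. The {\bf bridge} at $u$ is the longest closed interval $C$ that starts at $u$, extends away from $U$, and meets no gap of length at least $|U|$. The {\bf Newhouse thickness} $\tau(J)$ is the infimum of $|C|/|U|$ over all such $U$ and $u$.
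\end{definition}

Affine maps preserve ratios of lengths, so every affine copy of $J$ is a Cantor set of the same thickness.

\begin{lemma}\label{lem:step}
Let $N=2M+1$, where $M$ is a positive integer, and let $J\subset\R$ be a Cantor set with $\tau(J)\ge 1/M$ and $\diam J\ge 1/N$. Let $I$ be a closed interval with $0<|I|\le1$ that meets $J$, and cut $I$ into $N$ closed pieces of equal length. Then $J$ meets a piece other than the middle one.
\end{lemma}

\begin{proof}
Suppose not, and put $\ell=|I|/N$. Then $a=\min(J\cap I)$ and $b=\max(J\cap I)$ are interior points of the middle piece, so $b-a<\ell$. The $M$ pieces on each side miss $J$. Hence a gap ends at $a$, a gap begins at $b$, and both are longer than $M\ell$. They are not both unbounded, since $b-a<\ell\le\diam J$. Let $U$ be the shorter of the two (either one in case of a tie). The bridge that leaves $U$ towards the other gap cannot enter that gap, so it lies in $[a,b]$. Therefore
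$$
\tau(J)\le\frac{b-a}{|U|}<\frac{\ell}{M\ell}=\frac1M,
$$
a contradiction.
\end{proof}

\section{Generic non-universality on the line}\label{sec:line}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N\ge3$ be odd. The intervals of level $0$ are $[k,k+1]$, $k\in\Z$. To obtain the intervals of level $n+1$, cut each interval of level $n$ into $N$ closed pieces of equal length and keep all but the middle one. The union of the intervals of level $n$ is closed and has measure $(1-1/N)^n$ in each $[k,k+1]$. So the intersection $X_N$ of these unions is a closed null set, and
$$
G=\R\setminus (X_3\cup X_5\cup X_7\cup\cdots)
$$
is a $G_\delta$ set with null complement. In particular, $G$ is dense.

Let $J$ be a Cantor set with $\tau(J)>0$. Choose $N=2M+1$ so large that $\tau(J)\ge1/M$ and $\diam J\ge1/N$. Some interval $I_0$ of level $0$ meets $J$. Repeated use of Lemma \ref{lem:step} gives $I_0\supset I_1\supset I_2\supset\cdots$, where $I_n$ has level $n$ and meets $J$. The nested non-empty compact sets $J\cap I_n$ have a common point, which lies in $J\cap X_N$. Thus $J\not\subset G$. This applies equally to every affine copy of $J$, since the copy also has positive thickness.
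\end{proof}

\section{Generic non-universality in higher dimensions}\label{sec:space}

We first note that the higher dimensional result \cite[Theorem 1.7]{GLW} follows by projection, as it does there. It concerns Newhouse projectively thick Cantor sets $E\subset\R^d$. For such $E$, the projection of every affine copy to the first axis contains an interval or a Cantor set of positive thickness. An interval itself contains a copy of the middle-third Cantor set, which has thickness $1$. So, with $G$ from Theorem \ref{thm:main}, the dense $G_\delta$ set $G\times\R^{d-1}$ has null complement and contains no affine copy of $E$.

\medskip

For Theorems \ref{thm:up} and \ref{thm:top} we work directly in $\R^d$ and let the base vary. Let $\mathbf N=(N_1,N_2,\dots)$ be a sequence of odd integers, each at least $3$. Put $r_0=1$ and $r_n=r_{n-1}/N_n$. An {\bf $n$-cube} is a set $r_n(z+[0,1]^d)$ with $z\in\Z^d$. Each $(n-1)$-cube is the union of $N_n^d$ $n$-cubes, its {\bf children}, one of which is central.

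Given $k\ge0$, start with all $k$-cubes and repeatedly replace each cube by its non-central children. Let $Y_k$ be the set of points that are covered at every stage, and put
$$
G(\mathbf N)=\R^d\setminus\bigcup_{k\ge0}Y_k.
$$

\begin{lemma}\label{lem:cubes}
The set $G(\mathbf N)$ is a dense $G_\delta$, and its complement is null if $\sum_n N_n^{-d}=\infty$. Every non-empty compact set $E\subset G(\mathbf N)$ satisfies
\begin{equation}\label{eq:thin}
\omega_E(r_{n-1}/3)\le\sqrt d\,r_n\qquad\text{for infinitely many }n.
\end{equation}
\end{lemma}

\begin{proof}
Each $Y_k$ is closed. It is nowhere dense, because it omits the center of every $n$-cube with $n\ge k$. By Baire's theorem, $G(\mathbf N)$ is a dense $G_\delta$. The measure of $Y_k$ in a $0$-cube is $\prod_{n>k}(1-N_n^{-d})$, which is zero if the series diverges.

Let $E$ be non-empty and compact, and suppose that the inequality in \eqref{eq:thin} fails for all $n>k$. Let $n>k$, and let $Q$ be an $(n-1)$-cube that meets $E$. We claim that $E$ meets a non-central child of $Q$. Otherwise $E\cap Q$ lies in the central child $Q'$, whose distance from the boundary of $Q$ is $(r_{n-1}-r_n)/2\ge r_{n-1}/3$. For $x\in E\cap Q$ we then have $E\cap B(x,r_{n-1}/3)\subset Q'$. Since $\diam Q'=\sqrt d\,r_n$, this contradicts our supposition.

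Starting from a $k$-cube that meets $E$, we can therefore pass forever to non-central children that meet $E$. By compactness $E$ meets $Y_k$, so $E\not\subset G(\mathbf N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Take $N_n=2\lceil n^{1/d}\rceil+1$, so that $N_n\to\infty$ and $\sum_n N_n^{-d}=\infty$. By Lemma \ref{lem:cubes}, $G(\mathbf N)$ is a dense $G_\delta$ with null complement. Write $\rho_n=r_{n-1}/3$. If $E\subset G(\mathbf N)$ is non-empty and compact, then \eqref{eq:thin} gives
$$
\frac{\omega_E(\rho_n)}{\rho_n}\le\frac{3\sqrt d}{N_n}
$$
for infinitely many $n$. Hence $E$ is not uniformly perfect.
\end{proof}

\begin{remark}
The proof tolerates a logarithmic loss. Choose instead $N_n^d$ comparable to $n\log n\log\log n$ for large $n$. The series still diverges, and $\log(1/\rho_n)=O(n\log n)=o(N_n^d)$. By the last display, this single set $G(\mathbf N)$ of full measure contains no non-empty compact set $E$ such that, for some $c>0$,
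$$
\omega_E(r)\ge \frac{c\,r}{(\log(1/r))^{1/d}}\qquad\text{for all small }r>0.
$$
\end{remark}

\section{Topological non-universality}\label{sec:top}

When no condition on measure is imposed, the bases may grow as fast as we wish.

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $E\subset\R^d$ be a Cantor set and let $r>0$. Cover $E$ by finitely many balls $B(x_i,r/2)$ with $x_i\in E$. As $E$ is perfect, each of them meets $E$ in a set of positive diameter. Every ball $B(x,r)$ with $x\in E$ contains one of them, so $\omega_E(r)>0$. We may therefore choose $N_1,N_2,\dots$ in turn so large that
$$
\sqrt d\,r_n<\frac1n\,\omega_E\Big(\frac{r_{n-1}}{3n}\Big)\qquad\text{for all }n\ge1.
$$
Let $F=t+T(E)$ be an affine copy. For $n\ge\max\{\|T\|,\|T^{-1}\|\}$, the map $T$ changes distances by a factor between $1/n$ and $n$. Hence
$$
\omega_F(r_{n-1}/3)\ge\frac1n\,\omega_E\Big(\frac{r_{n-1}}{3n}\Big)>\sqrt d\,r_n
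$$
for all such $n$. By Lemma \ref{lem:cubes}, the dense $G_\delta$ set $G(\mathbf N)$ does not contain $F$.
\end{proof}

\end{document}
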